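\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Isoperimetric profiles of some permutation wreath products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimates of Saloff-Coste and
Zheng for the $L^1$- and $L^2$-isoperimetric profiles of permutation wreath
products over bubble groups. The lower bound comes from the chain rule for
entropy. The upper bound comes from one explicit test function, built on the
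finite group generated by a few conjugates of a generator. The same two tools
apply to cyclic Neumann-Segal groups. No inverted orbits, local embeddings or
earlier isoperimetric inequalities for wreath products are needed.
\end{abstract}

\section{Introduction}

The isoperimetric profiles $\Lambda_{1,G}$, $\Lambda_{2,G}$ and the return
probability $\Phi_G$ measure how amenable a finitely generated group $G$ is.
For polycyclic groups they are determined by volume growth. Ordinary wreath
products show many other behaviors, which are well understood thanks to
Erschler's inequality \cite{E}. Permutation wreath products are harder, because
their lamps are switched along the inverted orbit of a point and not along a
path in the Schreier graph.

Saloff-Coste and Zheng \cite{SZ} estimated the profiles of
$G=\Z\wr_X\Gamma$ when $\Gamma$ is a bubble group or a cyclic Neumann-Segal
group. In many cases their bounds match. For instance, for each $\theta>0$
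there is a bubble group for which
\[
\Lambda_{1,G}(v)^2\asymp\Lambda_{2,G}(v)\asymp
\left(\frac{\log\log v}{\log v}\right)^{\frac{2\theta}{\theta+1}},\qquad
-\log\Phi_G(t)\asymp t^{\frac{\theta+1}{3\theta+1}}
(\log t)^{\frac{2\theta}{3\theta+1}}.
\]
Their lower bounds rest on Erschler's inequality for Markov chains. Their upper
bound for bubble groups controls inverted orbits by lamp configurations, embeds
part of $\Gamma$ in a finite bubble group, and transfers a test function through
a graph isomorphism \cite[Sections 4 and 5.2]{SZ}.

This note replaces those steps by three short statements:
Propositions \ref{pro-low} and \ref{pro-up} and Lemma \ref{lem-K}. The idea for
the upper bound is to conjugate the generators instead of following points. A
bubble group is generated by a rotation $\alpha$ of the bubbles and a rotation
$\beta$ of the branching cycles. Outside a finite set, the conjugates
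$\alpha^t\beta\alpha^{-t}$, $|t|\le m$, have disjoint supports. They therefore
generate a finite group whose order is easy to bound, and a tent function in
$t$ does the rest.

We obtain in this way the main theorem on bubble groups,
\cite[Theorem 5.8]{SZ}, for every constant branching number $b>2$, which is the
range announced in the introduction of \cite{SZ}. The constants depend only on
$b$. We also obtain all of \cite[Theorem 6.14]{SZ}, which concerns certain
Neumann-Segal groups themselves, and the upper bound of
\cite[Theorem 6.15]{SZ}. Remarks \ref{rem-b2} and \ref{rem-NS} describe two
borderline cases, namely $b=2$ and the lower bound of \cite[Theorem 6.15]{SZ}
for the slowest sequences. There we recover what the arguments of \cite{SZ}
give, which is less than the printed formulas.

Several ingredients come from earlier work. Kotowski and Vir\'ag \cite{KV}
had the idea of confining the exponent of $\alpha$; they then count group
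elements by following each vertex. Test functions defined directly on bubble
groups appear in \cite[Section 7]{SZ2}. Matte Bon \cite[Appendix]{AK} showed
that bubble groups are (locally finite)-by-metabelian, and Lemma \ref{lem-K} is
a quantitative statement of that kind. Proposition \ref{pro-up} is a variant of
the usual test function for lamplighter groups, see \cite{CGP}.
Proposition \ref{pro-low} is a version of \cite[Proposition 3.6]{SZ} and of
\cite[Corollary 1.2]{EZ}, which is proved in \cite{EZ} by an edge removal
procedure and an induction. Our proof combines the translation argument of
Coulhon and Saloff-Coste \cite{CSC} with Han's inequality \cite{Han}. That
inequality is a standard route to the isoperimetry of the cube
\cite[Chapter 4]{BLM}, and Gromov \cite{Gr} used entropy inequalities for the
isoperimetry of groups. In Section \ref{sec-NS}, the product over a level of the
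tree and the use of powers of $\beta$ are taken from \cite{SZ}.

Section \ref{sec-prel} fixes notation. Sections \ref{sec-low} and \ref{sec-up}
contain the two general bounds. Section \ref{sec-bubble} applies them to bubble
groups and Section \ref{sec-NS} to Neumann-Segal groups.

\section{Preliminaries}\label{sec-prel}

\subsection{Permutation wreath products}

Let $\Gamma=\langle\alpha,\beta\rangle$ act transitively, on the left, on a set
$X$ with root $o$. Let $B(o,r)$ be the ball in the Schreier graph. The group
$G=\Z\wr_X\Gamma$ consists of the pairs $(\eta,g)$, where $g\in\Gamma$ and
$\eta:X\to\Z$ has finite support, with product
\[
(\eta,g)(\eta',g')=\bigl(\eta+\eta'(g^{-1}\,\cdot),\,gg'\bigr).
\]
We identify $g\in\Gamma$ with $(0,g)$ and set $z_x=(\mathbf 1_x,e)$. Then
\begin{equation}\label{lamp}
gz_xg^{-1}=z_{gx},\qquad (\eta,g)z_x=(\eta+\mathbf 1_{gx},g).
\end{equation}
We always use the generators $\{\alpha,\beta\}$ for $\Gamma$ and
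$\{\alpha,\beta,z\}$ for $G$, where $z=z_o$.

\subsection{Profiles and return probability}

Let $S$ be a finite generating set of a group $H$. Write $\|\cdot\|$ for the
$\ell^2$ norm and set
\[
\epsilon(\Omega)=\sum_{s\in S}\frac{|\Omega s\setminus\Omega|}{|\Omega|},
\qquad
\mathcal Q(f)=\sum_{s\in S}\frac{\|f(\cdot\,s)-f\|^2}{\|f\|^2}.
\]
For $v\ge1$, the two profiles are
\[
\Lambda_{1,H}(v)=\inf_{0<|\Omega|\le v}\epsilon(\Omega),\qquad
\Lambda_{2,H}(v)=\inf_{0<|\supp f|\le v}\mathcal Q(f).
\]
Changing $S$, or using the conventions of \cite{SZ}, multiplies them by bounded
factors. A point mass gives $\Lambda_{2,H}\le 2|S|$, and Cheeger's inequality
reads $\Lambda_{1,H}^2\le|S|\Lambda_{2,H}$.

\begin{remark}\label{rem-coset}
One may compute $\Lambda_{2,H}$ with functions on any larger group
$W\supset H$. Indeed, the numerator and denominator of $\mathcal Q(f)$ are sums
over the cosets $wH$, so the restriction of $f$ to some coset has quotient at
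most $\mathcal Q(f)$. In particular, $\Lambda_{2,\Gamma}\le\Lambda_{2,G}$.
\end{remark}

Let $\phi=\frac34\delta_e+\frac1{8|S|}\sum_{s\in S}(\delta_s+\delta_{s^{-1}})$
and $\Phi_H(t)=\phi^{(2t)}(e)$. For all $v\ge1$ and all integers $t\ge1$,
\begin{equation}\label{return}
\min\{\log(v/4),\,c\,t\Lambda_{2,H}(v)\}\le-\log\Phi_H(t)
\le\log v+C\,t\Lambda_{2,H}(v),
\end{equation}
where $c,C>0$ depend only on $|S|$. This is classical \cite{C,CG} and is used
only to pass from profiles to return probabilities. We recall the reason. The
Markov operator $P$ satisfies $\frac12\le P\le1$. If $\|f\|=1$ and
$|\supp f|\le v$, then
$(1-\mathcal Q(f)/(8|S|))^{2t}\le\langle P^{2t}f,f\rangle\le v\Phi_H(t)$, which
gives the right inequality. If $\Phi_H(j)=\|\phi^{(j)}\|^2\ge4/v$, then
$(\phi^{(j)}-1/v)_+$ has support of size at most $v$ and squared norm at least
$\Phi_H(j)/2$. Hence $\Phi_H(j+1)\le(1-c\Lambda_{2,H}(v))\Phi_H(j)$, which gives
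the left inequality.

\section{An entropy lower bound for $\Lambda$}\label{sec-low}

\begin{proposition}\label{pro-low}
Suppose that $H$ contains the direct product $A=A_1\times\dots\times A_N$ of
subgroups $A_i$. Let $T_i\subset A_i$ be finite sets with $e\in T_i$ and
$|T_i|\ge2$, whose elements have word length at most $R$. Then every finite
nonempty set $\Omega\subset H$ satisfies
\[
\log|\Omega|\ge\bigl(1-R\,\epsilon(\Omega)\bigr)\sum_{i=1}^N\log|T_i|.
\]
In particular, $\Lambda_{1,H}(v)\ge1/(2R)$ for $v\le\prod_i|T_i|^{1/2}$.
\end{proposition}

\begin{proof}
Let $\xi$ be uniform on $\Omega$. Fix representatives of the left cosets of $A$
and write $\xi=\xi_0\xi_1\cdots\xi_N$, where $\xi_0$ is a representative and
$\xi_i\in A_i$ for $i\ge1$. Given all the $\xi_j$ with $j\ne i$, the element
$\xi$ is uniform on $\Omega\cap\xi A_i$. By the chain rule for Shannon entropy,
and because conditioning reduces entropy,
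\begin{align*}
\log|\Omega|&\ge\sum_{i=1}^N\Ent(\xi_i\mid\xi_j,\ j<i)\\
&\ge\sum_{i=1}^N\Ent(\xi_i\mid\xi_j,\ j\ne i)
=\sum_{i=1}^N\mathbf E\log|\Omega\cap\xi A_i|.
\end{align*}
The function $g\mapsto\mathbf P(\xi g\notin\Omega)=|\Omega g\setminus\Omega|/|\Omega|$
is subadditive and invariant under inversion, so it is at most
$R\,\epsilon(\Omega)$ on $T_i$. Thus $n_i=|\Omega\cap\xi T_i|$ satisfies
$\mathbf E(n_i-1)\ge(1-R\,\epsilon(\Omega))(|T_i|-1)$. Since
$1\le n_i\le|T_i|$, concavity of the logarithm gives
\[
\log|\Omega\cap\xi A_i|\ge\log n_i\ge\frac{n_i-1}{|T_i|-1}\log|T_i|.
\]
Take expectations and sum over $i$.
\end{proof}

\begin{corollary}\label{cor-low}
For $G=\Z\wr_X\Gamma$ and $r\ge1$,
\[
\Lambda_{1,G}(v)\ge\frac1{6r}\quad\mbox{for all } v\le r^{|B(o,r)|/2}.
\]
\end{corollary}

\begin{proof}
For $x\in B(o,r)$ take $A_x=\langle z_x\rangle$ and
$T_x=\{z_x^j:0\le j\le r\}$. Then $|T_x|>r$, and by (\ref{lamp}) the elements of
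$T_x$ have length at most $3r$.
\end{proof}

\section{Upper bound for $\Lambda$}\label{sec-up}

Fix a generator $\alpha\in S$ and write $s_{(t)}=\alpha^ts\alpha^{-t}$.

\begin{proposition}\label{pro-up}
Let $m\ge1$ be an integer. Let $F\subset H$ be a finite nonempty set such that
\[
|Fs_{(t)}\setminus F|\le|F|/m^2\quad
\mbox{for all } s\in S\setminus\{\alpha\}\mbox{ and }|t|<m.
\]
Then there is a function $f$ on $H$ with $0<|\supp f|\le2m|F|$ and
$\mathcal Q(f)\le(2|S|+1)/m^2$.
\end{proposition}

\begin{proof}
Put $\psi(t)=(m-|t|)_+$. Let $f(g)$ be the Euclidean norm of the vector
\[
\bigl(\psi(t)\,\mathbf 1_F(g\alpha^{-t})\bigr)_{t\in\Z}.
\]
The support of $f$ is $\bigcup_{|t|<m}F\alpha^t$, and
$\|f\|^2=|F|\sum_t\psi(t)^2\ge\frac23m^3|F|$. After a shift of the index,
$f(g\alpha)$ is the norm of the same vector with $\psi(t+1)$ in place of
$\psi(t)$. The triangle inequality gives
\[
\|f(\cdot\,\alpha)-f\|^2\le|F|\sum_t(\psi(t+1)-\psi(t))^2=2m|F|
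\le\frac3{m^2}\|f\|^2.
\]
For $s\ne\alpha$ we have $gs\alpha^{-t}=g\alpha^{-t}s_{(t)}$, so in the same way
\[
\|f(\cdot\,s)-f\|^2\le\sum_t\psi(t)^2\cdot2|Fs_{(t)}\setminus F|
\le\frac2{m^2}\|f\|^2.\qedhere
\]
\end{proof}

The sets $F\alpha^t$ may overlap. We therefore never need to know whether the
exponent of $\alpha$ in a word is determined by the group element.

\section{Bubble groups}\label{sec-bubble}

\subsection{The groups}

Fix an integer $b\ge2$ and integers $1\le a_1\le a_2\le\cdots$ tending to
infinity. This is Assumption (A) of \cite{SZ}. The vertices of $X$ at level
$k\ge1$ are the pairs
\[
(w,u),\qquad w\in\{1,\dots,b-1\}^{k-1},\quad u\in\Z/2a_k\Z,
\]
and the root is $o=(\emptyset,0)$. Set $\alpha(w,u)=(w,u+1)$. For each word $w$
of length $k-1$, the permutation $\beta$ rotates the branching cycle
\[
\mathfrak b(w)=\bigl((w,a_k),\,(w1,0),\,\dots,\,(w(b-1),0)\bigr),
\]
and it fixes all other vertices. The bubble group is the permutation group
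$\Gamma=\langle\alpha,\beta\rangle$. Let $X^k$ be the union of the first $k$
levels, so that $|X^k|=\sum_{i=1}^k2a_i(b-1)^{i-1}$.

\subsection{A finite subgroup}

\begin{lemma}\label{lem-K}
Given an integer $m\ge1$, let $k$ be the least index with $a_k>2m$, and set
\[
Y=X^{k-1}\cup\{(w,u):|w|=k-1,\ -m\le u\le m\}.
\]
The group $K=\langle\beta_{(t)}:|t|\le m\rangle$ preserves $Y$, and
$|K|\le|Y|!\;b^{2m+1}$.
\end{lemma}

\begin{proof}
The nontrivial cycles of $\beta_{(t)}$ are
\[
\alpha^t\mathfrak b(w)=\bigl((w,a_i+t),\,(w1,t),\,\dots,\,(w(b-1),t)\bigr),
\qquad i=|w|+1.
\]
Let $|t|\le m$. The cycles with $i<k$ lie in $Y$. At every level $i\ge k$ we
have $a_i>2m$, so the $4m+2$ residues $t$ and $a_i+t$ are distinct modulo
$2a_i$. Hence the cycles with $i\ge k$ avoid $Y$, and they are pairwise disjoint
as $t$ and $w$ vary. Thus $K$ preserves $Y$. On $X\setminus Y$ its $2m+1$
generators have disjoint supports and order $b$. The bound follows, because an
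element of $K$ is determined by its restrictions to $Y$ and $X\setminus Y$.
\end{proof}

\subsection{The profiles of $\Z\wr_X\Gamma$}

For $r>1$, set
\[
k(r)=\min\{k:a_k>2r\},\qquad N(r)=|X^{k(r)-1}|+(b-1)^{k(r)}r/2.
\]

\begin{theorem}\label{th-bubble}
Let $\Gamma$ be a bubble group with $b\ge3$ and let $G=\Z\wr_X\Gamma$. There is
a constant $C$, depending only on $b$, such that for all $r>1$,
\begin{align*}
\Lambda_{1,G}(v)&\ge\frac1{6r}\quad\mbox{for all } v\le r^{|B(o,r)|/2},\\
\Lambda_{2,G}(v)&\le\frac C{r^2}\quad\mbox{for all } v\ge\lfloor N(r)\rfloor!\,.
\end{align*}
\end{theorem}

\begin{proof}
The first inequality is Corollary \ref{cor-low}. For the second we may assume
$r\ge28b$, since $\Lambda_{2,G}\le6$. Let $m=\lfloor r/28\rfloor\ge b$, take
$k,Y,K$ from Lemma \ref{lem-K}, and put $y=|Y|\ge2m+1$. Consider
\[
F=\{(\eta,g):g\in K,\ \ 1\le\eta\le m^2\mbox{ on }Y,\ \ \eta=0\mbox{ off }Y\}.
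\]
Let $|t|\le m$. Then $F\beta_{(t)}=F$. By (\ref{lamp}), right multiplication by
$z_{(t)}$ adds $1$ to the lamp at $g\alpha^to$. This vertex lies in $Y$, because
$\alpha^to\in Y$ and $g\in K$. Hence $|Fz_{(t)}\setminus F|=|F|/m^2$.
Proposition \ref{pro-up} gives $\Lambda_{2,G}(2m|F|)\le7/m^2$, and
\begin{equation}\label{count}
2m|F|\le2m\cdot m^{2y}\cdot y!\;b^{2m+1}\le y^{3y}\,y!\le(4y)!\,.
\end{equation}
It remains to compare $4y$ with $N(r)$. We have $a_i\le2m$ for $i<k$, as well as
$b-1\ge2$ and $k\le k(r)$. Therefore
\[
y\le4m\sum_{i<k}(b-1)^{i-1}+(2m+1)(b-1)^{k-1}\le7m(b-1)^{k-1}
\le\frac r8(b-1)^{k(r)}.
\]
So $4y\le N(r)$, and the theorem follows because $m\ge r/56$.
\end{proof}

\begin{remark}\label{rem-b2}
The hypothesis $b\ge3$ was used only in the last display. The value $b=2$ is
excluded in the introduction of \cite{SZ} but not by Assumption (A). In that
case $y=|X^{k-1}|+2m+1\le N(r)$, so (\ref{count}) proves the theorem with
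$4N(r)$ in place of $N(r)$. The extra factor comes mainly from the values of the
lamps. It is also present in the bound supplied by
\cite[Proposition 4.11]{SZ}, and we do not claim that it can be removed when
$b=2$.
\end{remark}

\begin{example}
Take $b=3$ and $a_k=\lfloor2^{\theta k}\rfloor$ with $\theta>0$. Then
$|B(o,r)|\asymp N(r)\asymp r^{1+1/\theta}$. Theorem \ref{th-bubble} and
Cheeger's inequality give $\Lambda_{1,G}(v)^2\asymp\Lambda_{2,G}(v)\asymp r^{-2}$
when $\log v\asymp r^{1+1/\theta}\log r$. Choosing $r$ with
$r^{3+1/\theta}\log r\asymp t$ in (\ref{return}) yields the formulas in the
introduction.
\end{example}

\section{Neumann-Segal type groups}\label{sec-NS}

\subsection{The cyclic case}

Fix even integers $2\le l_1<l_2<\cdots$ and put $V_n=l_1\cdots l_n$. Now let $X$
be the set of finitely supported sequences $x_1x_2\dots$ with
$x_i\in\Z/l_i\Z$, and let $o=0^\infty$. The permutation $\alpha$ adds $1$ to
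$x_1$. If the first nonzero letter of a sequence is $x_j$ and $x_j=l_j/2$, then
$\beta$ adds $1$ to $x_{j+1}$. It fixes all other sequences. Both maps come from
automorphisms of the tree of finite words, and
$\Gamma=\langle\alpha,\beta\rangle$ is the cyclic Neumann-Segal group of
\cite[Section 6.1]{SZ}. The element $\beta$ has cycles of every length $l_j$,
$j\ge2$, so it has infinite order. As before, $G=\Z\wr_X\Gamma$.

Set $d_0=0$ and $d_n=2d_{n-1}+l_n/2$. Two sequences that agree beyond their
$n$-th letter are at distance at most $d_n$. For $n=1$, use $\alpha$. For
$n\ge2$, argue by induction: change the first $n-1$ letters to
$0^{n-2}(l_{n-1}/2)$, adjust the $n$-th letter by a power of $\beta$, and change
the first $n-1$ letters again.

\subsection{The profiles of $\Z\wr_X\Gamma$}

\begin{theorem}\label{th-NS}
There is an absolute constant $C$ such that, for $n\ge2$ and
$l_{n-1}\le r\le l_n$,
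\begin{align*}
\Lambda_{1,G}(v)&\ge\frac1{6(2d_{n-1}+r)}
&&\mbox{if }\ \log v\le\tfrac14V_{n-1}\,r\log r,\\
\Lambda_{2,G}(v)&\le\frac C{r^2}
&&\mbox{if }\ \log v\ge3V_{n-1}\,r\log r.
\end{align*}
\end{theorem}

\begin{proof}
Let $L$ be the set of words of length $n-1$ and let $V=|L|=V_{n-1}$. The path
just described shows that $B(o,2d_{n-1}+r)$ contains the sequences
$p\,t\,0^\infty$ with $p\in L$ and $|t|\le r/2$. There are at least $Vr/2$ of
them, so Corollary \ref{cor-low} gives the first inequality.

For the second, assume $r\ge4$ and let $m=\lfloor r/4\rfloor$. Denote by
$X',G',\alpha',\beta',z'$ the objects attached to the shifted sequence
$(l_n,l_{n+1},\dots)$, and conjugate by powers of $\alpha'$. The element
$\beta'_{(t)}$ moves only sequences starting with $t$ or $t+l_n/2$, and it fixes
$t0^\infty$. These pairs of letters are disjoint for $|t|<m$. Also, $z'_{(t)}$ is
the lamp at $t0^\infty$. Hence the $4m-2$ elements $\beta'_{(t)},z'_{(t)}$,
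$|t|<m$, form a basis of a free abelian group. Apply Proposition \ref{pro-up} to
the box $F=\{1,\dots,m^2\}^{4m-2}$ in this group. We get a function $f$ on $G'$
with
\[
\|f\|=1,\qquad\mathcal Q(f)\le7/m^2,\qquad
|\supp f|\le2m\cdot m^{8m-4}\le r^{2r}.
\]

The group $G$ acts faithfully on $X\times\Z$ by
$(\eta,g)(x,j)=(gx,j+\eta(gx))$, and likewise for $G'$. Write
$X\times\Z=L\times(X'\times\Z)$. Let $W$ be the group of all permutations
\[
g:(p,\zeta)\mapsto(\sigma p,\,g_p\zeta),\qquad
\sigma\in\operatorname{Sym}(L),\quad g_p\in G'.
\]
The generators $s$ of $G$ belong to $W$. Their only nontrivial sections $s_p$
are $\beta'$ and $\alpha'$, at $0^{n-1}$ and $0^{n-2}(l_{n-1}/2)$, for
$s=\beta$, and $z'$, at $0^{n-1}$, for $s=z$. Define
$\tilde f(g)=\prod_{p\in L}f(g_p)$ on $W$. Since $(gs)_p=g_{sp}s_p$, changing
one factor at a time gives
\[
\|\tilde f(\cdot\,s)-\tilde f\|\le\|\tilde f\|\sum_{p\in L}\|f(\cdot\,s_p)-f\|.
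\]
Hence $\mathcal Q(\tilde f)\le2\mathcal Q(f)\le14/m^2$. Finally
$V\le l_{n-1}^{\,n-1}\le r^r$, so $|\supp\tilde f|\le V!\,r^{2rV}\le r^{3rV}$.
Remark \ref{rem-coset} completes the proof.
\end{proof}

\begin{remark}\label{rem-NS}
Suppose $d_n=O(l_n)$, as happens when $\liminf l_{n+1}/l_n>2$. Then the two
bounds match. Indeed, let $h(r)=V_{n-1}r\log r$ for $l_{n-1}<r\le l_n$. Since
$h(r)/r$ is nondecreasing, the constants $\frac14$ and $3$ are absorbed by
rescaling $r$, and
\[
\Lambda_{1,G}(v)^2\asymp\Lambda_{2,G}(v)\asymp
\begin{cases}
r^{-2}&\mbox{if }\log v=h(r),\\
l_n^{-2}&\mbox{if }V_{n-1}l_n\log l_n\le\log v\le V_nl_n\log l_n.
\end{cases}
\]
This is the conclusion of \cite[Theorem 6.15]{SZ}. It is stated there for all
$l_n=2^{\kappa(n)}$ with $\kappa(n+1)\ge\kappa(n)+1$, which gives only
$d_n\le nl_n/2$, with equality for $\kappa(n)=n$. The lower bound in \cite{SZ}
is deduced from the volume of balls, as ours is, so it too needs $d_n=O(l_n)$.
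Without this condition our lower bound may lose a factor of order $n$, and we do
not know whether the displayed conclusion still holds.
\end{remark}

\subsection{The group $\Gamma$ itself}

The next statement is \cite[Theorem 6.14]{SZ}, written with $o(1)$ in place of
$\pm\epsilon$. (In the estimate for $\Phi$ there, the two signs should be
exchanged.)

\begin{theorem}
Let $l_n=2^{1+\lfloor n^\gamma\rfloor}$ with $\gamma\ge1$, and set
$E(t)=[(1+\gamma)\log_2t]^{\gamma/(1+\gamma)}$. For $H=\Gamma$ and for $H=G$, as
$v,t\to\infty$,
\[
\Lambda_{p,H}(v)=2^{-(p+o(1))E(\log v)}\quad(p=1,2),\qquad
-\log\Phi_H(t)=t\,2^{-(2+o(1))E(t)}.
\]
\end{theorem}

\begin{proof}
Since $l_j$ divides $l_n$ for $j\le n$, the nontrivial element $\beta^{l_n}$
moves only sequences starting with $0^{n-1}$. For each word $w$ of length $n-1$,
conjugate it by an element of length at most $d_{n-1}$ that takes $o$ to
$w0^\infty$. The result $\rho_w$ moves only sequences starting with $w$, so the
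groups $\langle\rho_w\rangle$ form a direct product. As $l_{j+1}\ge2l_j$, we
have $d_j\le jl_j/2$, so $\rho_w$ has length at most $2d_{n-1}+l_n\le nl_n$.
Proposition \ref{pro-low} with $T_w=\{e,\rho_w\}$ gives
\[
\Lambda_{1,H}(v)\ge\frac1{2nl_n}\quad\mbox{if } v\le2^{V_{n-1}/2}.
\]
Theorem \ref{th-NS} with $r=l_n$, together with Remark \ref{rem-coset}, gives
\[
\Lambda_{2,H}(v)\le\frac C{l_n^2}\quad\mbox{if }\log v\ge3V_n\log l_n.
\]
At both thresholds, $\log_2\log v\sim n^{1+\gamma}/(1+\gamma)$. Given $v$, take
the least admissible $n$ in the first bound and the largest in the second. In
both cases
\[
\log_2(nl_n)\sim\log_2l_n\sim n^\gamma\sim E(\log v).
\]
With Cheeger's inequality, this proves the estimates for the profiles. For
$\Phi_H$, use (\ref{return}) with $\log v=t$ on the left and
$\log v=t\,2^{-3E(t)}$ on the right. Both choices satisfy $E(\log v)\sim E(t)$.
\end{proof}

\end{document}
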